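\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\AF}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ddiv}{\operatorname{div}}

\begin{document}

\title[Counterexamples on extremal klt varieties]
{Counterexamples to five conjectures\\ on extremal klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The {\it volume} of a projective $n$-fold with ample canonical class is
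the number $K_X^n$. For klt varieties of a given dimension it is bounded
away from 0 \cite{hmx}. So is the anticanonical volume of exceptional
Fano varieties \cite{birkar}. If $K_X\sim_{\QQ}0$, the natural
invariants are instead the minimal log discrepancy and the index.
For each of these quantities one would like to know the extreme value
in every dimension.

For surfaces with $K_X\sim_{\QQ}0$ the answer is known: the smallest
minimal log discrepancy is $1/13$ and the largest index is $19$
\cite[6.1]{etw}. A klt surface with ample canonical class and volume
$1/48983$ was found in \cite{al}. Totaro recognized it as a weighted
hypersurface and generalized it to all dimensions \cite{totaro}.
Weighted hypersurfaces and their quotients now supply the conjectured
answer to each of the following problems:
the smallest volume \cite[Conj.~2.2]{totaro},
the smallest volume of an exceptional Fano variety
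\cite[Conj.~3.2]{totaro},
the smallest minimal log discrepancy of an exceptional Fano variety
\cite{elw},
the smallest minimal log discrepancy of a klt Calabi--Yau variety
\cite[Conj.~4.4]{esser}, and
the largest index of a klt Calabi--Yau variety \cite[Conj.~7.10]{etw}.
The last two examples are studied further in \cite{et}.

We show that all five conjectures are false.

First, in every dimension $n\geq 4$ we construct a klt variety with
ample canonical class, and an exceptional Fano variety, whose volumes
are smaller than Totaro's (\ref{vol.thm}). Exceptionality comes from a
short general criterion (\ref{crit.prop}).

Second, the same family contains exceptional Fano $n$-folds with minimal
log discrepancy at most $(\frac{18}{5}+o(1))s_n^{-2}$, where $s_n$ is
Sylvester's sequence (\ref{fano.mld.cor}). The conjectured minimum is
asymptotic to $4s_n^{-2}$.

Third, in every dimension $n\geq 3$ we construct klt Calabi--Yau
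varieties with smaller minimal log discrepancy, and with larger index,
than the conjectured extremes (\ref{CY.thm}), (\ref{CY.cor}).
In low dimensions the values are as follows.
$$
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\mbox{minimal log discrepancy}}
 & \multicolumn{2}{c}{\mbox{index}}\\
n & \mbox{conjectured} & \mbox{found} & \mbox{conjectured} & \mbox{found}\\
\hline
3 & 1/311 & 1/461 & 493 & 881\\
4 & 1/677785 & 1/906763 & 1201495 & 1811869
\end{array}
$$

All the examples have equations of one shape (\ref{shape.say}), which
includes the equations of \cite{totaro}. We do not claim that the new
values are optimal.

\begin{defn}\label{basic.defn}
We work over $\CC$. See \cite{km} for klt and log canonical pairs, and
\cite{fletcher} for weighted projective spaces.
The log discrepancy of a divisor $E$ over a pair $(X,\Delta)$ is denoted
by $A_{X,\Delta}(E)$, and $\mld(X)$ is the infimum of the $A_X(E)$ over
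all $E$.

A normal projective variety is {\it Calabi--Yau} if $K_X\sim_{\QQ}0$.
Its {\it index} is the least $m>0$ with $mK_X\sim 0$. A klt Calabi--Yau
variety of index $m$ has $\mld(X)\geq 1/m$.
A klt Fano variety is {\it exceptional} if $(X,D)$ is klt for every
effective $\QQ$-divisor $D\sim_{\QQ}-K_X$.

Sylvester's sequence $2,3,7,43,1807,\dots$ is defined by $s_0=2$ and
$s_{i+1}=s_i(s_i-1)+1$. Its terms are pairwise coprime. In dimension $n$
we always write
$$
d=s_n-1=s_0\cdots s_{n-1},\qtq{so that}
\frac1{s_0}+\cdots+\frac1{s_{n-1}}=1-\frac1d.
$$
\end{defn}

\begin{say}[Hypersurfaces with $n+2$ monomials]{\ }\label{mono.say}

Let $M=(M_{ij})$, $0\leq i,j\leq n+1$, be an invertible matrix of
nonnegative integers. Set
$$
y_i=\prod_j x_j^{M_{ij}}\qtq{and} f=y_0+\cdots+y_{n+1}.
$$
As in \cite{jk}, we regard the exponents as given and obtain the weights
$a_j$ by solving a linear system. We also need the transposed system:
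$$
M(a_0,\dots,a_{n+1})^t=(N,\dots,N)^t,\qquad
(\lambda_0,\dots,\lambda_{n+1})M=(1,\dots,1).
$$
Put $e=N-\sum a_j$. Then $\sum\lambda_i=1-e/N$. We assume the following.
$$
\mbox{The $a_j$ are positive integers and any $n+1$ of them are coprime.}
\eqno{(\ref{mono.say}.1)}
$$
$$
\mbox{For any two variables, some $y_i$ involves neither of them.}
\eqno{(\ref{mono.say}.2)}
$$
Let $X=(f=0)\subset\PP=\PP(a_0,\dots,a_{n+1})$.

Consider a point of $\AF^{n+2}$ where some $y_i$ is nonzero. If all
$x_j\,\partial f/\partial x_j$ vanished there, the values of the $y_i$
would give a linear relation among the rows of $M$. Thus the affine cone
over $X$ is smooth outside $(y_0=\cdots=y_{n+1}=0)$. By
(\ref{mono.say}.2) this set has codimension at least 3 in $\AF^{n+2}$.
So the cone is normal, and $X$ is normal and irreducible.
Also, $X$ contains no coordinate subspace of codimension 2, hence $\PP$
is smooth at the generic point of every divisor of $X$. Therefore
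adjunction holds and $K_X=\OO_X(e)$.

The $y_i$ define an isogeny from the torus $T\subset\PP$ to the torus
$T'\subset\PP^{n+1}$. Let $G$ be its kernel. If $\tilde G$ is the group
of diagonal matrices fixing every $y_i$, then $G=\tilde G/\mu_N$, so
$$
|G|=|\det M|/N.\eqno{(\ref{mono.say}.3)}
$$
The group $G$ acts on $X$. Suppose that $1\neq\gamma\in G$ fixes a prime
divisor of $X$ pointwise. This divisor lies in some $(x_j=0)$, and by
(\ref{mono.say}.2) the other coordinates are nonzero at its general
point. Thus $\gamma$ multiplies $x_j$ by some $\zeta$ and fixes the other
variables. It multiplies all the $y_i$ by the same scalar, and one of
them does not involve $x_j$. Hence
$$
\mbox{the order of $\gamma$ divides every entry of the $j$th column of $M$.}
\eqno{(\ref{mono.say}.4)}
$$
\end{say}

\begin{say}[Log discrepancies]{\ }\label{discr.say}

Let $H=(\sum y_i=0)\subset\PP^{n+1}$. Thus $H\cong\PP^n$, and the
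$H_i=(y_i=0)$ are $n+2$ hyperplanes of $H$ in general position. The
isogeny restricts to a dominant map $X\dashrightarrow H$ which is
generically the quotient by $G$. We compare $X$ with the pair
$$
(H,\Delta),\qquad \Delta=\sum(1-\lambda_i)H_i.
$$
For $e=0$, the relation between the $\lambda_i$ and log discrepancies
is due to Esser \cite[3.1]{esser}. We derive the formula that we need.

Let $D_j$ be the divisor of $x_j$ on $X$ and $Y_i=\sum_jM_{ij}D_j$ the
divisor of $y_i$. Then $\sum D_j=\sum\lambda_iY_i$. Take a resolution
$g:W\to X$ such that $\psi:W\to H$ is a morphism. We can write
$$
g^*Y_i=\psi^*H_i+F
$$
with a $\QQ$-divisor $F$ independent of $i$. It is effective, since the
$H_i$ have no common point.

Let $\Omega$ be a nonzero invariant $(n+1)$-form on $T'$. Its pullback is
a nonzero invariant form on $T$. Let $\theta_H$ be the residue of
$(y_0/\sum y_i)\Omega$ along $H$, and $\theta_X$ its pullback to $X$.
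By adjunction,
$$
\ddiv\theta_H=H_0-\sum H_i\qtq{and}
\ddiv\theta_X=Y_0-\sum\lambda_iY_i.
$$
Consequently
$g^*\ddiv\theta_X=\psi^*(\ddiv\theta_H+\Delta)+(e/N)F$.

Let $E\subset W$ be a prime divisor. The restriction of $\ord_E$ to
$\CC(H)$ is $r\cdot\ord_{E'}$ for a divisor $E'$ over $H$ and a
ramification index $r\leq|G|$. Put
$$
A=rA_H(E'),\qquad \nu_i=\ord_E\psi^*H_i,\qquad \tau=\ord_EF.
$$
The Hurwitz formula (cf.\ \cite[5.20]{km}) now gives
$$
A_X(E)=rA_{H,\Delta}(E')-\frac{e\tau}{N}
=A-\sum(1-\lambda_i)\nu_i-\frac{e\tau}{N}.
\eqno{(\ref{discr.say}.1)}
$$

To bound $\tau$, write $M^{-1}=(c_{ji})$. Formally
$x_j=\prod_iy_i^{c_{ji}}$, and $\sum_ic_{ji}=a_j/N$. Define
$$
\rho_i=\max_j\max\{0,-c_{ji}/a_j\}\qtq{and}
\kappa=\frac1N+\sum_i\rho_i.
$$
Some $D_j$ does not contain $g(E)$. For this $j$ we have
$0=\ord_Eg^*D_j=\sum_ic_{ji}(\nu_i+\tau)$, and so
$$
0\leq\tau/N\leq\sum\rho_i\nu_i.\eqno{(\ref{discr.say}.2)}
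$$
\end{say}

Exceptionality of quasi smooth hypersurfaces can be checked by the
multiplicity estimate of \cite{jk}. In \cite{totaro} this is extended to
certain other hypersurfaces by a study of their singular points. For the
equations of (\ref{mono.say}) it is enough to look at $M^{-1}$.

\begin{prop}\label{crit.prop}
With the above notation, assume that $e\in\{-1,0,1\}$ and that
$\lambda=\min\lambda_i$ is positive.
\begin{enumerate}
\item If $e\leq 0$, then $X$ is klt.
\item If $e=1$ and $\kappa<\lambda$, then $X$ is klt.
\item If $e=-1$ and $|G|\kappa<\lambda$, then $X$ is an exceptional Fano
variety.
\end{enumerate}
\end{prop}

Proof. Let $E$ be any divisor over $X$ and choose $W$ to contain it.
Since $(H,\sum H_i)$ is log canonical, $\sum\nu_i\leq A$. Note that
$A>0$ and $\lambda<1$. By (\ref{discr.say}.1--2),
$$
A_X(E)\geq\lambda A\ \mbox{ if $e\leq0$},\qquad
A_X(E)\geq(\lambda-\kappa)A\ \mbox{ if $e=1$}.
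$$
This proves (1) and (2).

For (3), let $D\sim_{\QQ}\OO_X(1)$ be effective. The cone over $X$ is
normal, so $D=\frac1w\ddiv\varphi$ for a polynomial $\varphi$ of some
degree $w$. We may assume that $w/N$ and all the $w\rho_i$ are integers.
Then $\mu_N$ fixes $\varphi$, and
$\Phi=\prod_{\gamma\in G}\gamma^*\varphi$ is a $\tilde G$-invariant
polynomial of degree $w'=|G|w$. Every monomial of $\Phi$ is therefore a
Laurent monomial in the $y_i$. By the definition of $\rho_i$, the
exponent of $y_i$ in it is at least $-w'\rho_i$. So
$$
P=\Phi\cdot\prod y_i^{w'\rho_i}
$$
is a homogeneous polynomial in the $y_i$ of degree $w'\kappa$, and it
does not vanish identically on $H$. Using (\ref{discr.say}.2) we get
$$
\ord_Eg^*\ddiv\Phi
=\ord_E\psi^*\ddiv P+w'\Bigl(\frac{\tau}{N}-\sum\rho_i\nu_i\Bigr)
\leq\ord_E\psi^*\ddiv P.
$$
The $\QQ$-divisor $(w'\kappa)^{-1}\ddiv P$ on $H\cong\PP^n$ has degree 1,
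so it has multiplicity at most 1 everywhere and is log canonical. Hence
$\ord_E\psi^*\ddiv P\leq w'\kappa A$. Since
$\ddiv\varphi\leq\ddiv\Phi$, we conclude that
$$
\ord_Eg^*D\leq|G|\kappa A<\lambda A\leq A_X(E).\qed
$$

\begin{say}[The shape of the equations]{\ }\label{shape.say}

From now on $n\geq3$, and we write $z=x_n$, $t=x_{n+1}$. Our equations
are
$$
x_0^2+x_1^3+\cdots+x_{n-1}^{s_{n-1}}
+x^{\alpha}z^{*}t^{*}+x^{\beta}z^{*}t^{*}=0,
$$
where $x^\alpha,x^\beta$ are monomials in $x_1,\dots,x_{n-1}$ and the
exponents of $z,t$ remain to be chosen. Condition (\ref{mono.say}.2)
holds because of the first three terms. The determinant of $M$ is $d$
times the determinant of the four unspecified exponents. The basic
invariants are
$$
k=d\Bigl(1-\sum\frac{\alpha_i}{s_i}\Bigr)\qtq{and}
l=d\Bigl(1-\sum\frac{\beta_i}{s_i}\Bigr).
$$
Since $d$ and the $d/s_i$ for $i\geq1$ are twice odd numbers,
$$
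k\equiv2\bigl(1+\textstyle\sum\alpha_i\bigr),\qquad
l\equiv2\bigl(1+\textstyle\sum\beta_i\bigr)\pmod 4.
\eqno{(\ref{shape.say}.1)}
$$

If each of $x_1,\dots,x_{n-1}$ occurs exactly once in
$x^\alpha x^\beta$, then $k+l=\frac32d+1$. The examples of small volume
in \cite{totaro} have $x^\alpha=1$, that is $k=d$. We will see that the
reciprocal of the volume is roughly proportional to $k^{2n+1}l^{n+1}$,
and the maximum of this is at a value of $k$ slightly less than $d$.
For discrepancies and indices the relevant quantity is $kl$, which is
largest when $x^\alpha=x_1$. Two mixed monomials also appear in the
examples with large bottom weight in \cite{totaro}.
\end{say}

\begin{say}[Solving for the weights when $e=\pm1$]{\ }\label{weights.say}

Let $n\geq4$. Divide $\{1,\dots,n-1\}$ into two subsets $I$ and $J$.
Call $I$ {\it admissible} if $n$ is even or $|I|$ is even. Take
$x^\alpha=\prod_{i\in I}x_i$ and $x^\beta=\prod_{i\in J}x_i$. Set $p=1$
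if $n$ is even and $p=2$ if $n$ is odd. For admissible $I$ and $e=\pm1$,
let $X(I,e)$ be defined by
$$
x_0^2+\cdots+x_{n-1}^{s_{n-1}}+x^\alpha z^{k+1}t+x^\beta z^pt^q=0,
\qquad q=kl-p(k-1)+2e.
$$
Define
$$
b=\frac{l(k+1)-pk}{2},\qquad a=(k-1)b+ke,\qquad h=a+b+e=kb+(k+1)e.
$$
Direct substitution shows that
$$
(k+1)a+b=kh,\qquad pa+qb=lh,\qquad (k+1)q-p=2h.
$$
By the first two identities, the equation is homogeneous of degree
$N=dh$ for the weights
$$
(N/s_0,\dots,N/s_{n-1},a,b).
$$
These add up to $N-e$. By the third identity, $\det M=2N$.

For $I=\emptyset$ we get $b=\frac14(s_n^2-s_n+2)$ if $n$ is even and
$b=\frac14(s_n^2-3s_n+4)$ if $n$ is odd. Thus $X(\emptyset,1)$ and
$X(\emptyset,-1)$ are the varieties of \cite[Thms.~2.1 and 3.1]{totaro}.

For every $I$ we have $k,l>d/2\geq903$, which gives
$$
b\geq200k,\qquad h\geq a\geq(k-2)b,\qquad k+p\leq q\leq2b.
\eqno{(\ref{weights.say}.1)}
$$
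\end{say}

\begin{lem}\label{XI.lem}
The variety $X=X(I,e)$ is klt and $K_X=\OO_X(e)$. If $e=-1$, it is an
exceptional Fano variety. The volume of $\OO_X(1)$ is
$$
\frac{1}{d^{n-2}h^{n-1}ab}.
$$
\end{lem}

Proof. We begin with (\ref{mono.say}.1). By (\ref{shape.say}.1) and
admissibility, $2b\equiv l-pk\equiv2\pmod4$. So $b$ is odd.

The greatest common divisor of the $N/s_i$ is $h$. We have
$\gcd(h,a)=1$, since $h-a=b+e$ and $a=(k-1)(b+e)+e$. Next,
$\gcd(h,b)=\gcd(k+1,b)=1$, since $2b\equiv p$ modulo the odd number
$k+1$. It remains to exclude a prime that divides $a$, $b$ and some
$N/s_i$. Such a prime is odd and does not divide $h$, so it divides
$s_j$ for some $1\leq j\leq n-1$. The formulas for $a$ and $b$ show that
it divides both $k$ and $l$. But one of $k,l$ is congruent to $-d/s_j$
modulo $s_j$, and $d/s_j$ is prime to $s_j$. This proves
(\ref{mono.say}.1).

Thus (\ref{mono.say}) applies, $K_X=\OO_X(e)$ and $|G|=2$. The volume is
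$N$ divided by the product of the weights, as claimed.

The transposed system has the solution
$$
\lambda_n=\frac{q-p}{2h},\qquad\lambda_{n+1}=\frac{k}{2h},\qquad
\lambda_i=\frac{1-\alpha_i\lambda_n-\beta_i\lambda_{n+1}}{s_i}
\quad(i<n).
$$
By (\ref{weights.say}.1), $\lambda_{n+1}\leq\lambda_n<1/2$ and
$\lambda_{n+1}\leq1/(2d)$. Hence $\lambda_i\geq1/(2d)$ for $i<n$, and
$\lambda=k/(2h)$.

The matrix $M^{-1}$ is read off from $x_i=y_i^{1/s_i}$ and
$$
z^{2h}=\Bigl(\frac{y_n}{x^\alpha}\Bigr)^{q}
\Bigl(\frac{y_{n+1}}{x^\beta}\Bigr)^{-1},\qquad
t^{2h}=\Bigl(\frac{y_n}{x^\alpha}\Bigr)^{-p}
\Bigl(\frac{y_{n+1}}{x^\beta}\Bigr)^{k+1}.
\eqno{(\ref{XI.lem}.1)}
$$
As $\sum_{i=1}^{n-1}1/s_i<1/2$, the absolute values of the negative
exponents of the $y_i$ add up to at most $1+q/2\leq q$ in $z^{2h}$, and
to at most $p+(k+1)/2\leq k$ in $t^{2h}$. Therefore
$$
\kappa\leq\frac1{dh}+\frac1{2h}\Bigl(\frac qa+\frac kb\Bigr)<\frac1h.
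$$
So $|G|\kappa<2/h<\lambda$, and (\ref{crit.prop}) applies.\qed

\medskip

We can now compare volumes. Set $\phi=\sum_{i\in I}1/s_i$, and let $R$ be
the volume of $X(\emptyset,e)$ divided by the volume of $X(I,e)$.

\begin{thm}\label{vol.thm}
Let $e=\pm1$.
\begin{enumerate}
\item If $n=4$ and $I=\{3\}$, then $R>1.013$.
\item If $n\geq5$, $I$ is admissible and $0<\phi\leq1/(8n)$, then
$\log R>\phi/3$. These conditions hold for $I=\{n-2,n-1\}$.
\end{enumerate}
In particular, Conjectures 2.2 and 3.2 of \cite{totaro} are false in
every dimension $n\geq4$.
\end{thm}

Proof. For (1) we have $d=1806$ and the following values.
$$
\begin{array}{c|ccccc}
I&k&l&b&a&h\\ \hline
\emptyset&1806&904&815861&1472629105+1806e&1473444966+1807e\\
\{3\}&1764&946&833963&1470276769+1764e&1471110732+1765e
\end{array}
$$
Passing from the first row to the second multiplies $b$ by more than
$1.022$, and each of $a,h$ by more than $0.998$. Thus
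$R>1.022\cdot0.998^4>1.013$.

For (2), write
$$
h^{n-1}ab=\frac{k^{2n+1}l^{n+1}}{2^{n+1}}\cdot
\Bigl(\frac{2b}{kl}\Bigr)^{n+1}\Bigl(\frac{h}{kb}\Bigr)^{n-1}
\frac{a}{kb}.
$$
The last three fractions are
$$
1+\frac1k-\frac pl,\qquad 1+\frac{e(k+1)}{kb},\qquad 1-\frac1k+\frac eb.
$$
Each is within $4/d$ of 1, so its logarithm has absolute value at most
$5/d$. Replacing $\emptyset$ by $I$ multiplies $k$ by $1-\phi$ and $l$ by
$1+2\phi d/(d+2)$. We have
$$
\log(1-\phi)\geq-\phi-\phi^2,\qquad
\log\Bigl(1+\frac{2\phi d}{d+2}\Bigr)\geq2\phi-\frac{4\phi}{d}-2\phi^2.
$$
Since $4(n+1)\phi<1$, these combine to give
$$
\log R\geq\phi-(4n+3)\phi^2-\frac{20n+11}{d}.
$$
For $n\geq5$ we have $(4n+3)\phi\leq23/40$. Furthermore
$\phi\geq1/s_{n-1}$ and $d=s_{n-1}(s_{n-1}-1)$, so
$$
\frac{20n+11}{d}\leq\frac{20n+11}{s_{n-1}-1}\,\phi
\leq\frac{111}{1806}\,\phi.
$$
Hence $\log R>\phi/3$. Finally, $I=\{n-2,n-1\}$ is admissible and has
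$\phi<1/(s_{n-2}-1)\leq1/(8n)$.\qed

\medskip

For instance, the 4--fold with ample canonical class is
$$
x_0^2+x_1^3+x_2^7+x_3^{43}+x_3z^{1765}t+x_1x_2z\,t^{1666983}=0.
$$
Its volume is about $7.85\cdot10^{-50}$, compared with
$7.98\cdot10^{-50}$ for Totaro's example.

Esser, Liu and Wang construct exceptional Fano $n$-folds whose minimal
log discrepancies are asymptotic to $4s_n^{-2}$, and conjecture that
these are the smallest possible \cite[Sec.~1]{elw}.

\begin{cor}\label{fano.mld.cor}
For $n\geq4$ there are exceptional Fano $n$-folds $X$ with
$\mld(X)\leq(\frac{18}{5}+o(1))s_n^{-2}$. Thus the conjecture of
\cite{elw} is false for all large $n$.
\end{cor}

Proof. Let $X=X(I,-1)$, where $I=\{1\}$ for even $n$ and $I=\{1,n-1\}$
for odd $n$. Take a divisor $E$ lying over $H_{n+1}$. Then
$\nu_{n+1}=r\leq2$ and the other $\nu_i$ vanish. By (\ref{XI.lem}.1),
$\rho_{n+1}=1/(2ha)$. So (\ref{discr.say}.1--2) give
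$$
A_X(E)\leq r(\lambda_{n+1}+\rho_{n+1})<\frac{k+1}{h}.
$$
As $n\to\infty$ we have $k\sim\frac23d$, $l\sim\frac56d$ and
$h\sim k^2l/2$.\qed

\medskip

Next we turn to Calabi--Yau varieties. Here the weights stay fixed and
the exponents are used to produce a large group $G$. The examples of
\cite{esser,etw} are quotients of quasi smooth hypersurfaces. Ours are
not quasi smooth, and (\ref{crit.prop}) takes care of the singularities.

\begin{prop}\label{CY.prop}
Let $n\geq3$. In the notation of (\ref{shape.say}), assume that
$1\leq\alpha_i+\beta_i\leq2$ for $1\leq i\leq n-1$ and that $k,l>2$.
Let $0<u<k$ and $0<v<l$ be integers such that $m=(kv+lu)/2$ is odd and
$$
\gcd(u,v)=\gcd(k+u,l-v)=\gcd(k-u,l+v)=1.
$$
Let $X\subset\PP(2d/s_0,\dots,2d/s_{n-1},1,1)$ be the hypersurface
$$
x_0^2+\cdots+x_{n-1}^{s_{n-1}}
+x^\alpha z^{k+u}t^{k-u}+x^\beta z^{l-v}t^{l+v}=0.
$$
Then $G$ is cyclic of order $2m$. The quotient $V$ of $X$ by the subgroup
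of order $m$ is a klt Calabi--Yau $n$-fold of index $m$. If $u=1$ or
$v=1$, then $\mld(V)=1/m$.
\end{prop}

Proof. Here $N=2d$, $e=0$, and (\ref{mono.say}.1) is clear. We have
$\det M=2d(kv+lu)$, so $|G|=2m$. The transposed system has the solution
$$
\lambda_n=\frac{v}{2m},\qquad\lambda_{n+1}=\frac{u}{2m},\qquad
\lambda_i=\frac{1-\alpha_i\lambda_n-\beta_i\lambda_{n+1}}{s_i}
\quad(i<n).
$$
These are positive, because $k\lambda_n+l\lambda_{n+1}=1$, $\alpha_i<k$
and $\beta_i<l$. By (\ref{crit.prop}), $X$ is klt.

Let $\chi$ be the character $x_0\cdots x_{n+1}/y_0$ of $T$. The form
$\omega=\chi\theta_X$ has divisor 0. Since $\theta_X$ is $G$-invariant,
$G$ acts on $\omega$ through $\chi$. A power $\chi^j$ is trivial on $G$
iff it is a Laurent monomial in the $y_i$, that is, iff all $j\lambda_i$
are integers. As $\gcd(u,v)=1$, this forces $2m\mid j$. Hence $G$ is
cyclic and acts faithfully on $\CC\omega$.

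Let $G'\subset G$ be the subgroup of order $m$. The entries of the 0th
column of $M$ have greatest common divisor 2. By our assumptions, the
entries of every other column are coprime. Since $m$ is odd,
(\ref{mono.say}.4) shows that $G'$ acts freely in codimension 1. Thus
$V=X/G'$ is klt \cite[5.20]{km}, and $jK_V\sim0$ iff $\omega^j$ is
$G'$-invariant. So $V$ is Calabi--Yau of index $m$.

Finally, suppose that $u=1$ or $v=1$, so $\lambda_i=1/(2m)$ for some $i$.
Choose a divisor $E$ over $X$ lying over $H_i$, and let $\bar E$ be the
corresponding divisor over $V$. Let $r_1$ be the ramification index of
$E$ over $\bar E$, and $r_2$ that of $\bar E$ over $H_i$. The map
$V\dashrightarrow H$ has degree 2, so $r_2\leq2$. By (\ref{discr.say}.1),
$$
r_1A_V(\bar E)=A_X(E)=r_1r_2\lambda_i.
$$
Therefore $\mld(V)\leq1/m$. The opposite inequality holds because the
index is $m$.\qed

\begin{thm}\label{CY.thm}
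There is a klt Calabi--Yau 3--fold with minimal log discrepancy $1/461$
and one with index $881$. For $n\geq4$ set
$$
k=\tfrac23d,\qquad
l=\begin{cases}\frac56d+1&\mbox{if $n$ is even,}\\
\frac56d+2-s_{n-1}&\mbox{if $n$ is odd.}\end{cases}
$$
Then there are klt Calabi--Yau $n$-folds $V_1,V_2$ such that
\begin{enumerate}
\item $1/\mld(V_1)=\frac12(kl-k+l)\sim\frac5{18}s_n^2$,
\item $V_2$ has index $kl-\frac12(k+l)\sim\frac59s_n^2$.
\end{enumerate}
\end{thm}

Proof. For $n=3$ apply (\ref{CY.prop}) with $x^\alpha=1$ and
$x^\beta=x_1x_2$, for which $(k,l)=(42,22)$. The choices $(u,v)=(40,1)$
and $(40,21)$ satisfy the assumptions and give $m=461$ and $m=881$.

For $n\geq4$ take $x^\alpha=x_1$. Take $x^\beta=x_2\cdots x_{n-1}$ if $n$
is even and $x^\beta=x_2\cdots x_{n-2}x_{n-1}^2$ if $n$ is odd. These
give the stated $k$ and $l$. By (\ref{shape.say}.1), $k\equiv0$ and
$l\equiv2\pmod4$. Set $v=l-1$, with $u=1$ for $V_1$ and $u=k-1$ for
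$V_2$. In both cases $m$ is odd and has the stated value. The
coprimality conditions of (\ref{CY.prop}) reduce to
$$
\gcd(k-1,l-1)=\gcd(k-1,2l-1)=1.
$$
Write $d=6c$, so $k=4c$ and $7\mid c$. Let $\ell$ be a prime dividing
$4c-1$. Then $\ell\nmid2c$, and in particular $\ell\neq7$.

Let $n$ be even, so $l=5c+1$. If $\ell\mid l-1$, then $\ell=5$ and
$d\equiv c\equiv4\pmod5$. This is impossible, since the numbers $s_i-1$
alternate between 1 and 2 modulo 5. If $\ell\mid2l-1$, then $\ell$
divides $2(10c+1)-5(4c-1)=7$, which is also impossible.

Let $n$ be odd and put $d'=s_{n-1}-1$. Then $l=5c+1-d'$ and
$6c=d'(d'+1)$. Hence
$$
4d'(4d'+4)=96c\equiv24\pmod\ell.
$$
If $\ell\mid l-1$, then $4d'\equiv5$, so $45\equiv24\pmod\ell$. This
leaves only $\ell=3$, which is excluded by $3\mid d'$. If
$\ell\mid2l-1$, then $4d'\equiv7$, so $77\equiv24\pmod\ell$. Thus
$\ell=53$ and $d'\equiv15\pmod{53}$. But for $i\geq2$ the numbers $s_i-1$
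run through the cycle $6,42,4,20,49,12,50$ modulo 53.\qed

\begin{say}[A numerical check]{\ }

The two 3--folds are quotients of
$$
(x_0^2+x_1^3+x_2^7+z^{82}t^2+x_1x_2z^jt^{44-j}=0)
\subset\PP(42,28,12,1,1)
$$
for $j=21$ and $j=1$. The group $\mu_m$, where $m=902-21j$, acts with
weights $(861,574,246,21,0)$. Indeed, the first four monomials have
weight $1722$ and the last has weight $1722-m$. The form $\omega$ has
weight $-20$, and both $461$ and $881$ are prime.

If we put $n=2$ in the formulas of (\ref{CY.thm}), we get $k=4$, $l=6$
and the numbers $13$ and $19$. These are the optimal values for surfaces
\cite[6.1]{etw}.
\end{say}

\begin{say}[The size of the earlier examples]{\ }\label{old.say}

For $n=3,4$ the conjectured extremes are listed in \cite{et} and in our
introduction. Here we bound them for $n\geq5$.

Write $n=2r$ or $n=2r+1$. By \cite[Sec.~3]{et}, Esser's example is built
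from exponents $b_0,\dots,b_n$ with $b_i=s_i$ for $i\leq r$ and
$$
b_{r+i}=1+b_0\cdots b_{r-i}(b_{r+1-i}-1)B_i\qtq{for $i\geq1$.}
$$
Here $B_1=1$. For $i\geq2$, $B_i$ is an alternating sum of at least two
strictly decreasing positive integers, the first of which is
$b_{r+2-i}\cdots b_{r-1+i}$. Set $P_j=b_0\cdots b_j$. Then
$$
b_{r+1}\leq P_r\qtq{and}
b_{r+i}\leq\Bigl(1-\frac1{s_{r+1-i}}\Bigr)P_{r+i-1}\quad(i\geq2).
$$
By induction, $P_j\leq s_{j+1}-1$ for all $j$. Put $P=P_{n-1}$. Using the
second inequality for $b_{n-1}$ and $b_n$, we obtain
$$
\begin{array}{lll}
P<\frac23d,&P_n\leq\frac12P^2&\mbox{for odd $n\geq5$,}\\[1mm]
P<\frac67d,&P_n\leq\frac23P^2&\mbox{for even $n\geq6$.}
\end{array}
\eqno{(\ref{old.say}.1)}
$$
The reciprocal of Esser's minimal log discrepancy is again a decreasing
alternating sum. Its first term is $P_n$ for odd $n$ and $P_n/2$ for even
$n$ \cite[Sec.~3 and Thm.~5.1]{et}. So this reciprocal is less than
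$\frac29d^2$, respectively $\frac{12}{49}d^2$. In both cases it is less
than $d^2/4$.

The example of large index is described in \cite[Sec.~7]{etw} and
\cite[Sec.~7]{et}. It is the quotient of a hypersurface with $e=0$ and
$a_n=a_{n+1}=1$ by a subgroup of $G$ acting freely in codimension 1.
The equation is
$$
x_0^2x_{n+1}+x_1^3x_n+\cdots+x_n^px_0+x_{n+1}^qx_{r+1}
$$
for odd $n$ and
$$
x_0^2+x_1^3x_{n+1}+x_2^7x_n+\cdots+x_n^px_1+x_{n+1}^qx_{r+1}
$$
for even $n$. The omitted terms have the form $x_i^{b_i}x_j$ with
$i,j<n$ and Esser's exponents $b_i$. Apart from $x_0^2$ in the even case,
the monomials form a single loop of odd length. So $\det M$ equals
$Ppq+1$, respectively $Ppq+2$.

We claim that the degree satisfies $N<2P$. Setting $x_n=x_{n+1}=1$ in the
first $n$ monomials breaks the loop. The resulting $n\times n$ matrix
$M'$ has determinant $P$. The system $\lambda'M'=(1,\dots,1)$ is solved
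recursively by $\lambda'_i=1/b_i$ or $\lambda'_i=(1-\lambda'_j)/b_i$, so
$0<\lambda'_i<1$. Let $i_1,i_2$ be the indices of the two monomials that
were changed. Adding up the degrees of the first $n$ monomials with
coefficients $\lambda'_i$ gives
$$
N\Bigl(1-\sum\lambda'_i\Bigr)=2-\lambda'_{i_1}-\lambda'_{i_2}\in(0,2).
$$
Since $P\lambda'$ is integral, $1-\sum\lambda'_i\geq1/P$. This proves the
claim.

Clearly $q<N$. For odd $n$ we have $p=(N+1)/2\leq P$, so the index is at
most $|G|\leq Pp\leq P^2$. For even $n$ we have
$p=(2N+1)/3<\frac43P$. The involution $x_0\mapsto-x_0$ fixes a divisor,
so the index is at most $|G|/2\leq Pp/2<\frac23P^2$. By
(\ref{old.say}.1), the index is less than $d^2/2$ in both cases.
\end{say}

\begin{cor}\label{CY.cor}
In every dimension $n\geq3$ there is a klt Calabi--Yau variety with
smaller minimal log discrepancy than Esser's example, and one with larger
index than the example of Esser, Totaro and Wang. Thus
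\cite[Conj.~4.4]{esser} and \cite[Conj.~7.10]{etw} are false for every
$n\geq3$.
\end{cor}

Proof. For $n=3$ compare $461$ with $311$ and $881$ with $493$. For $n=4$
we have $k=1204$ and $l=1506$ in (\ref{CY.thm}). This gives
$906763>677785$ and $1811869>1201495$.

For $n\geq5$ we have $k-1>0.66d$ and $l-1>0.83d$. Hence
$(k-1)(l-1)>d^2/2$. So $1/\mld(V_1)>d^2/4$, and the index of $V_2$
exceeds $d^2/2$. We are done by (\ref{old.say}).\qed

\begin{rem}
In (\ref{CY.prop}) we have $k+l\leq\frac32d+1$, and one of $k,l$ is at
most $\frac23d$. Hence $kl\leq\frac59d^2+\frac23d$, and this construction
cannot improve the constants $\frac5{18}$ and $\frac59$.

Our method says nothing about Totaro's two conjectures in dimensions 2
and 3. Nor does it contradict the conjectures for klt Calabi--Yau
{\it pairs} with standard coefficients in \cite[Sec.~3]{etw}. For such
pairs the predicted extremes are $1/(s_{n+1}-1)$ and
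$(s_n-1)(2s_n-3)$. The reciprocal minimal log discrepancy and the index
in (\ref{CY.thm}) are both asymptotic to $\frac5{18}$ of the
corresponding values for pairs.
\end{rem}

\end{document}
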